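# Optimal Trade-offs for Sums of Non-monotone Submodular and Linear Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a non-negative submodular function and $\ell$ a linear function. An $(\alpha,\beta)$-approximation returns a set $T$ with $\mathbb E[f(T)+\ell(T)]\ge \alpha f(S)+\beta\ell(S)$ for every feasible $S$. We characterize the best $\alpha$ attainable with polynomially many value queries, for each sign pattern of $\ell$ and across the range of $\beta$. The characterization is a variational formula, and it covers the unconstrained, cardinality-constrained and matroid-constrained problems.

For the unconstrained problem with weights of both signs, we show that as $\beta\to1$ the optimal $\alpha$ is
$$\frac{2\Omega+o(1)}{\ln\frac1{1-\beta}},\qquad\text{where }\Omega e^{\Omega}=1.$$
At $\beta=1$ it is $(2\Omega+o(1))/\ln n$. Both values are attained in polynomial time. Thus no $(\epsilon,1)$-approximation exists, which answers a question of Qi. We answer a second question of Qi with a $(1/2,2)$-approximation for non-positive $\ell$.

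## 1 Introduction

**Submodular Maximization.** Without constraints, the optimal ratio for maximizing a non-negative submodular function is $1/2$ [FMV11, BFNS12]. Under a matroid constraint, the ratio $0.401$ of [BF24] was recently raised to $4/9$ by Aggarwal and Lu [AL26], and then to $2\sqrt3-3$ by Aggarwal and Du [AD26]. The hardness bound $0.478$, which Qi [Qi22] had extended to cardinality constraints, was lowered to $8/17$ in [FK26] and to $0.47044$ in [AL26]. Chen, Gao, Lin, Sun and Zhang [CGLSZ26] then showed that the optimal ratio for matroids is a constant $\chi$ given by a variational formula. None of these bounds involves a linear term.

**Submodular + Linear Maximization.** A sum $f+\ell$ can be negative, so its two parts are given separate coefficients.

**Definition 1.1.** Let $f:2^{\mathcal N}\to\mathbb R_{\ge0}$ be submodular and let $\ell$ be linear. An algorithm is an *$(\alpha,\beta)$-approximation* if it returns a feasible $T$ such that $\mathbb E[f(T)+\ell(T)]\ge\alpha f(O)+\beta\ell(O)$ for all feasible $O$. In `RegularizedUSM` every set is feasible. In `RegularizedCSM` the feasible sets are the independent sets of a matroid.

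Such guarantees were introduced for monotone $f$ in [SVW17]. The non-monotone case was taken up in [LYG21, BF22], and Qi [Qi22] improved the algorithms and hardness results for every sign pattern. For $\ell$ of unconstrained sign, Qi obtains
$$\Big(\frac{te^{-t}}{t+e^{-t}}-\epsilon,\ \frac{t}{t+e^{-t}}\Big)\tag{1}$$
for every $t\ge0$, with $t\le1$ in the matroid case. At $\beta=1-\delta$ this gives $\alpha\approx\delta\ln(1/\delta)$. The hardness bound of [Qi22] for `RegularizedUSM` at $\beta=1$ is $0.408$.

Qi asked two questions about `RegularizedUSM`. Is there an $(\epsilon,1)$-approximation for unconstrained $\ell$? Is there a $(1/2,\beta)$-approximation, for some $\beta$, when $\ell$ is non-positive?

## 2 Our Contributions

Table 1 lists our explicit bounds. All algorithms in it run in polynomial time. Throughout, $\Omega=0.5671\ldots$ is the solution of $\Omega=e^{-\Omega}$.

| Problem | [Qi22] | This paper |
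|---|---|---|
| `RegularizedUSM`, any $\ell$, $\beta=1-\delta$ | $\alpha\approx\delta\ln(1/\delta)$ | $\alpha\sim2\Omega/\ln(1/\delta)$, optimal |
| `RegularizedUSM`, any $\ell$, $\beta=1$ | $0\le\alpha<0.408$ | $\alpha\sim2\Omega/\ln n$, optimal |
| `RegularizedUSM`, $\ell\le0$, largest $\alpha$ | $0.398$ | $1/2$, optimal |
| `RegularizedUSM`, $\ell\ge0$, $\alpha=1/2$ | $\beta=3/4$ | $\beta=8/9$ |
| `RegularizedCSM`, $\ell\ge0$, $\alpha=1-\beta-\epsilon$ | $\beta\ge1-1/e$ | $\beta\ge5/9$ |
| `RegularizedCSM`, any $\ell$, $\alpha=1-\beta-\epsilon$ | $\beta\ge e/(e+1)$ | $\beta\ge9/13$ |

*Table 1: Explicit bounds.*

**Organization of the Paper.** Section 3 fixes notation and gives the reduction shared by all our algorithms. Sections 4–6 are independent of one another and are summarized below. Section 7 lists what remains open.

### Section 4: The Optimal Trade-off

A *setting* specifies a constraint type (none, cardinality or matroid) and a sign type for $\ell$ (zero, non-positive, non-negative or unconstrained). We call $\beta>0$ *admissible* if $\beta<1$ or the setting forbids positive weights. A function on a cube is *DR* if all its second partial derivatives are non-positive.

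**Definition 2.1.** A *test* consists of rational densities $q\in(0,1)^k$, positive integers $\nu_1,\dots,\nu_k$, weights $c\in\mathbb R^k$ of the permitted signs, and a non-negative DR polynomial $J(u,v)$ on $[0,1]^k\times[0,1]^k$. We require that $J(\mathbf 1,\mathbf 0)>0$ and that each *imbalance*
$$e_j(w)=(1-q_j)\,\partial_{u_j}J(w,w)-q_j\,\partial_{v_j}J(w,w)$$
vanishes identically.

Let $W=[0,1]^k$ if there is no constraint. For a cardinality constraint, intersect this cube with $\{\langle\nu,w\rangle\le\langle\nu,q\rangle\}$, and for a matroid constraint, with $\{w\le q\}$. Define
$$\Gamma(\beta)=\inf_{\text{tests}}\ \frac{\max_{w\in W}\,[J(w,w)+\langle c,w-\beta q\rangle]}{J(\mathbf 1,\mathbf 0)}.$$

**Theorem 4.1.** *Fix a setting and an admissible $\beta$. There is a $(\Gamma(\beta)-\epsilon,\beta)$-approximation making $\mathrm{poly}(n,1/\epsilon)$ value queries. Every $(\Gamma(\beta)+\epsilon,\beta)$-approximation needs exponentially many value queries.*

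Tests with vanishing imbalance, and the use of duality to obtain an algorithm from them, are due to [CGLSZ26], who characterize the matroid case with $\ell=0$. We extend their method to linear terms and to the other two constraint types. Their algorithm runs in polynomial time for fixed $\epsilon$, whereas Theorem 4.1 bounds only the number of queries.

### Section 5: Explicit Guarantees

Write $m_t=(1+t/2)^{-2}$.

**Theorem 5.1.** *The following approximations can be computed in polynomial time.*

1. *For non-positive $\ell$: $(1/2,2)$ for `RegularizedUSM`. More generally, $(\beta m_\beta-\epsilon,\beta)$ for $0<\beta\le2$, and this also holds for `RegularizedCSM` if $\beta\le1$.*
2. *For non-negative $\ell$: $(1/2,8/9)$ for `RegularizedUSM`, and $(1-\beta-\epsilon,\beta)$ for `RegularizedCSM` if $5/9\le\beta<1$.*
3. *For unconstrained $\ell$ and $t>0$: $\big(\frac{tm_t}{t+m_t}-\epsilon,\frac t{t+m_t}\big)$ for `RegularizedUSM`, and for `RegularizedCSM` if $t\le1$. Also $(1-\beta-\epsilon,\beta)$ for `RegularizedCSM` if $9/13\le\beta<1$.*

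The coefficient $1-\beta$ is optimal for `RegularizedCSM` by [Qi22]. Part 3 improves (1) at every $\beta\in(0,1)$. Indeed, both curves satisfy $\alpha=t(1-\beta)$, and since $m_t>e^{-t}$, ours reaches a given $\beta$ at a larger $t$. The proof uses a variant of an inequality from [AL26].

### Section 6: Unconstrained $\ell$ Near $\beta=1$

In this regime we determine the optimal $\alpha$, including its leading constant.

**Theorem 6.1.** *As $\delta\to0$, `RegularizedUSM` has a $\big(\frac{2\Omega-o(1)}{\ln(1/\delta)},1-\delta\big)$-approximation running in time $\mathrm{poly}(n,1/\delta)$. It also has a polynomial-time $\big(\frac{2\Omega-o(1)}{\ln n},1\big)$-approximation.*

**Theorem 6.2.** *Fix $\epsilon>0$. For every sufficiently small $\delta>0$, a $\big(\frac{2\Omega+\epsilon}{\ln(1/\delta)},1-\delta\big)$-approximation for `RegularizedUSM` needs exponentially many value queries. A $\big(\frac{2\Omega+\epsilon}{\ln n},1\big)$-approximation needs superpolynomially many.*

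## 3 Preliminaries

**Notation.** Let $n=|\mathcal N|$, $\mathcal N^+=\{i:\ell_i>0\}$ and $\mathcal N^-=\mathcal N\setminus\mathcal N^+$. The convex hull of the feasible sets is $\mathcal P$. We delete loops, so every singleton is feasible. The function $f$ is accessed through a value oracle, and $\ell$ is given explicitly. Real arithmetic and sampling have unit cost.

**Multilinear Extensions.** Let $F$ and $L$ be the multilinear extensions of $f$ and $\ell$. The function $F$ is DR, so it is concave along non-negative directions. Since $F\ge0$, this gives the standard bounds
$$F(y\vee\mathbf 1_S)\ge(1-\|y\|_\infty)f(S),\qquad F(y)\ge(1-\xi)f(S)\ \text{ if }(1-\xi)\mathbf 1_S\le y\le\mathbf 1_S.\tag{2}$$
One query gives an unbiased estimate of $F(y)$. Pipage rounding turns $y\in\mathcal P$ into a feasible $T$ with $\m\mathbb E[f(T)+\ell(T)]\ge F(y)+L(y)$ [Von13].

**Schemes.** Put $\Delta=\max\{\max_Sf(S),\max_i|\ell_i|\}$. A *scheme* with parameter $\Lambda$ is a randomized procedure that maps $x\in\mathcal P$ to a point $Y\in\mathcal P$ and a vector $g$ with $\|g\|_\infty\le\Lambda\Delta$. We seek schemes such that, for all $x\in\mathcal P$,
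$$\alpha f(O)+\beta L(x)\le\mathbb E\big[F(Y)+L(Y)+\langle g,\mathbf 1_O-x\rangle\big]+\zeta\Delta.\tag{3}$$
This is a regularized form of the upper-linearizability of Pedramfar and Aggarwal [PA24], and the next lemma adapts their reduction to online linear optimization.

Let $\kappa=\max\{1/\beta,1/(1-\beta)\}$ if positive weights are allowed, and $\kappa=\max\{\beta,1/\beta\}$ otherwise.

**Lemma 3.1.** *Let $\beta$ be admissible. There is an algorithm using $\mathrm{poly}(n,\Lambda,\kappa,1/\epsilon)$ time and calls to the scheme, with the following guarantee. Suppose $O$ is feasible, $\alpha\le1$, and (3) holds after deleting any set of negative-weight elements outside $O$. Then*
$$\mathbb E[f(T)+\ell(T)]\ge(\alpha-\epsilon-3\kappa n\zeta)f(O)+\beta\ell(O).$$

*Proof.* We return the best of several candidates. They include $\emptyset$, all singletons, and a feasible set $S^+$ maximizing $\ell$. We may assume that each of these has value below $f(O)+\beta\ell(O)$. For $S^+$, this implies
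$$(1-\beta)\ell(S^+)+\beta\,|\ell(O\cap\mathcal N^-)|<f(O).$$

Delete all elements of weight below $\min\{0,\min_{i\in O}\ell_i\}$. There are at most $n+1$ possible thresholds, and we try each. For the correct one, every remaining element has $|\ell_i|\le\kappa f(O)$. Our assumption then bounds $f(\emptyset)$ and each $f(\{i\})$ by $3\kappa f(O)$. Subadditivity gives $\Delta\le3\kappa nf(O)$.

Run $R$ rounds of projected online gradient ascent on $\mathcal P$. In round $t$, apply the scheme to the current point $x_t$, and use the reward vector $d_t=g_t+\beta\ell$. The values of $\emptyset$ and the singletons supply a known bound $D\le(\Lambda+\beta)(n+2)\Delta$ on $\|d_t\|_\infty$. With step size $1/(D\sqrt R)$, the regret bound of [Zin03] is
$$\sum_t\langle d_t,\mathbf 1_O-x_t\rangle\le nD\sqrt R.$$
Averaging (3) over the rounds gives
$$\frac1R\sum_t\mathbb E[F(Y_t)+L(Y_t)]\ge\alpha f(O)+\beta\ell(O)-\zeta\Delta-\frac{nD}{\sqrt R}.$$
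A polynomial $R$ makes the last term at most $\epsilon f(O)$. Round each $Y_t$ and add the result to the candidates. ∎

## 4 The Optimal Trade-off

The numerator in Definition 2.1 is non-negative: take $w_j=q_j$ when $c_j>0$, and $w_j=0$ otherwise. Constant $J$ with $c=0$ is a test, so $0\le\Gamma(\beta)\le1$.

For $z=(u,v)$, define
$$w_j(z)=q_ju_j+(1-q_j)v_j,\qquad \Psi(z)=k^2-\Big(\sum_jw_j(z)\Big)^2,\qquad q_*=\min_j\min\{q_j,1-q_j\}.$$
Then $0\le\Psi\le k^2$, and every second partial derivative of $\Psi$ is at most $-2q_*^2$. The imbalance $e_j$ is the derivative in a direction that fixes $w(z)$ and raises $u_j-v_j$ at unit rate. In particular, $\Psi$ has zero imbalance.

### 4.1 Approximation Algorithms

Write $\Gamma=\Gamma(\beta)$.

**Lemma 4.2.** *Fix $q$ and $\nu$, and assign to each index $j$ a sign permitted by the setting. Let $\Lambda=5k^3n^4/q_*^2$. There is a finitely supported random tuple*
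$$(w,j^*,w',s)\in W\times[k]\times[0,1]^k\times\{\pm1\}$$
*with the following properties.*

- *We have $\mathbb Ew_j\ge\beta q_j$ for positive indices and $\mathbb Ew_j\le\beta q_j$ for negative indices.*
- *Every non-negative DR polynomial $J$ of degree at most $n$ satisfies*
$$\Gamma J(\mathbf 1,\mathbf 0)\le\mathbb E\big[J(w,w)+\Lambda s\,e_{j^*}(w')\big].\tag{4}$$

*Proof.* We first turn such a $J$ into a test. Let $\|e\|=\max_{j,w}|e_j(w)|$ and
$$R(z)=\sum_j(u_j-v_j)\,e_j(w(z)).$$
Then $J-R$ has zero imbalance, and $|R|\le k\|e\|$.

Markov's inequality states that $\|p'\|_\infty\le2n^2\|p\|_\infty$ on $[0,1]$ for polynomials of degree at most $n$. Hence the second partial derivatives of $R$ are at most $8kn^4\|e\|$ in absolute value. It follows that
$$J'=J-R+\|e\|\big(k+4kn^4q_*^{-2}\Psi\big)$$
is DR and has zero imbalance. Moreover, $J'\ge J$ everywhere, and $J'\le J+\Lambda\|e\|$ on the diagonal.

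Apply the definition of $\Gamma$ to $J'$. For every $c$ with the assigned signs,
$$\max_{w,j^*,w',s}\big[J(w,w)+\langle c,w-\beta q\rangle+\Lambda s\,e_{j^*}(w')-\Gamma J(\mathbf 1,\mathbf 0)\big]\ge0.\tag{5}$$
If $J(\mathbf 1,\mathbf 0)=0$, then (5) holds trivially.

The pairs $(J,c)$ form a closed convex cone $C$ of finite dimension. Each bracket in (5) is a linear functional of $(J,c)$, and these functionals have a compact convex hull. This hull meets the dual cone of $C$. Otherwise, strict separation would give a point of $C$ violating (5).

So some finite mixture of the brackets is non-negative on all of $C$. Setting $J=0$ gives the first property, and setting $c=0$ gives the second. ∎

*Proof of Theorem 4.1 (algorithm).* Choose $\xi$ with $1/\xi=\lceil9\kappa n^2/\epsilon\rceil$. Given $x\in\mathcal P$, let $U=\{i:x_i\le\xi\}$. Round every other $x_i$ to the largest multiple of $\xi^2$ strictly below it, and group these elements by sign and rounded value. Zero weights may be assigned any permitted sign.

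Let group $j$ have rounded value $q_j$ and size $\nu_j$, and let $j(i)$ be the group of element $i$. Put $r_i=q_{j(i)}/x_i\in[1-\xi,1]$. Since $k\le n$ and $q_*\ge\xi^2$, the parameter $\Lambda$ of Lemma 4.2 is polynomial.

For $w\in[0,1]^k$, let $y[w]$ be zero on $U$ and have coordinates $w_{j(i)}$ elsewhere. Draw the tuple of Lemma 4.2 and return $Y=y[w]$. This point lies in $\mathcal P$ by the definition of $W$. Set $g_i=\Gamma f(\{i\})$ for $i\in U$. For $i$ in group $j^*$, let $g_i$ be a two-query unbiased estimate of $\Lambda s\,r_i\,\partial_iF(y[w'])$. All other entries are zero. If there are no groups, take $Y=\mathbf 0$ and $\Lambda=1$; then (4) is trivial.

For the analysis, write $o=\mathbf 1_O$. Let $J(u,v)$ be the value of $F$ at the point that is zero on $U$ and has coordinates
$$r_io_i\,u_{j(i)}+(1-r_io_i)\,v_{j(i)}$$
elsewhere. This is a non-negative DR polynomial of degree at most $n$. It satisfies
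$$J(w,w)=F(y[w]),\qquad e_j(w)=\sum_{i:\,j(i)=j}r_i(o_i-x_i)\,\partial_iF(y[w]).$$
By subadditivity and (2),
$$f(O)\le f(O\setminus U)+\sum_{i\in U}o_if(\{i\})\le J(\mathbf 1,\mathbf 0)+\sum_{i\in U}(o_i-x_i)f(\{i\})+(n+1)\xi\Delta.$$
The first property in Lemma 4.2 gives $\mathbb EL(Y)\ge\beta L(x)-n\xi\Delta$. Combining these facts with (4) proves (3) for $\alpha=\Gamma$ and $\zeta=3n\xi$. Lemma 3.1 now gives a $(\Gamma-2\epsilon,\beta)$-approximation. ∎

### 4.2 Inapproximability

We use the smoothing argument of Vondrák [Von13]. As observed in [CGLSZ26], vanishing imbalance can replace group symmetry in that argument.

*Proof of Theorem 4.1 (lower bound).* Let $\alpha>\Gamma$, and fix a test whose ratio is below $\alpha$. Put
$$J_0(z)=J(w(z),w(z)),\qquad d=\|u-v\|_2.$$
Since the imbalance vanishes, $J-J_0$ and its gradient vanish on the diagonal. Thus $|J-J_0|=O(d^2)$ and $\|\nabla(J-J_0)\|=O(d)$.

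Take a smooth $\psi:\mathbb R\to[0,1]$ that is zero below $-2$ and one above $-1$. For small $\eta>0$, the cutoff $\psi(\eta\ln d)$ has first derivatives $O(\eta/d)$ and second derivatives $O(\eta/d^2)$. Therefore the Hessian of $J_0+\psi(\eta\ln d)(J-J_0)$ is within $O(\eta)$ of a convex combination of the Hessians of $J_0$ and $J$. For a constant $C$ depending only on the test,
$$\hat J=J_0+\psi(\eta\ln d)(J-J_0)+C\eta\Psi$$
is thus non-negative and DR. It equals $J_0+C\eta\Psi$ when $d\le e^{-2/\eta}$, and $\hat J(\mathbf 1,\mathbf 0)\ge J(\mathbf 1,\mathbf 0)$.

Let $m$ be a large common denominator of the $q_j$. Block $j$ of the ground set has $\nu_jm$ elements, each of weight $c_j/(\nu_jm)$. Let $O$ contain a uniformly random $q_j$-fraction of each block. Define $f(S)=\hat J(u,v)$, where $u_j$ and $v_j$ are the fractions that $S$ contains of the parts of block $j$ inside and outside $O$. This function is non-negative and submodular.

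For a matroid constraint, give block $j$ capacity $q_j\nu_jm$. For a cardinality constraint, use the bound $|O|$. In all cases $O$ is feasible, and every feasible set has $w\in W$.

By Hoeffding's inequality, a fixed set has $d>e^{-2/\eta}$ with probability exponentially small in $m$. Run the algorithm on the function given by $J_0+C\eta\Psi$, which does not depend on $O$. If it makes subexponentially many queries, then with probability $1-o(1)$ the two functions agree on all its queries and on its output. Its expected value on $f+\ell$ is therefore at most
$$\max_{w\in W}[J(w,w)+\langle c,w\rangle]+C\eta k^2+o(1).$$
For small $\eta$, this is less than $\alpha J(\mathbf 1,\mathbf 0)+\beta\langle c,q\rangle\le\alpha f(O)+\beta\ell(O)$. ∎

**Corollary 4.3.** *For `RegularizedCSM` with non-positive $\ell$, we have $\Gamma(\beta)=\chi$ for all $\beta\ge1$.*

*Proof.* Here $\langle c,w-\beta q\rangle\ge0$ on $W$, so we may restrict to tests with $c=0$. By Theorem 4.1, their infimum is the query threshold for $\ell=0$. That threshold is $\chi$ [CGLSZ26]. ∎

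## 5 Explicit Guarantees

For $t>0$, define
$$\phi_t(x)=\begin{cases}tx/(1+tx),&x\le1/2,\\ 1-m_t-tm_t(1-x),&x\ge1/2.\end{cases}$$
The two branches have the same value and slope at $1/2$. Hence $\phi_t$ is concave, and
$$(1-m_t)x\le\phi_t(x)\le tx.\tag{6}$$

The next lemma and its proof follow [AL26, Lemma 4.1], where the first branch is used on all of $[0,1]$. We add the linear branch because it retains more positive weight.

**Lemma 5.2.** *For every $x\in[0,1]^{\mathcal N}$ there is a vector $g$ such that, for all $O$,*
$$tm_tf(O)+m_tf(\emptyset)\le F(\phi_t(x))+\langle g,\mathbf 1_O-x\rangle.$$
*An unbiased estimate of $g$, with entries bounded by $\Delta$, takes $O(n)$ queries.*

*Proof.* Order the elements so that $x_1\le\dots\le x_n$. Put $p=\phi_t(x)$ and $o=\mathbf 1_O$. Let $a^i,b^i,o^i$ agree with $p$ on the first $i$ coordinates, and with $\mathbf 0,\mathbf 1,o$ respectively on the rest. Set $A_i=\partial_iF(a^{i-1})$ and $B_i=\partial_iF(b^{i-1})$.

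We have $A_i\ge\partial_iF(o^{i-1})\ge B_i$. With $h_i=(1-p_i)A_i+p_iB_i$, this gives
$$\begin{aligned}F(o^{i-1})-F(o^i)&\le o_i(1-p_i)A_i-(1-o_i)p_iB_i\\&=h_i(o_i-x_i)+x_i(1-p_i)A_i-(1-x_i)p_iB_i.\end{aligned}$$

Let $\omega_i=tx_i(1-x_i)$ if $x_i\le1/2$, and $\omega_i=t/4$ otherwise. Then
$$x_i(1-p_i)A_i-(1-x_i)p_iB_i\le\tfrac1t\,p_iA_i-\omega_i(1-p_i)B_i.$$
Indeed, the two sides are equal for $x_i\le1/2$. Otherwise the right side is larger by $tm_t(x_i-\frac12)^2(A_i-B_i)\ge0$.

Now $p_iA_i=F(a^i)-F(a^{i-1})$ and $-(1-p_i)B_i=F(b^i)-F(b^{i-1})$. The $\omega_i$ are non-decreasing in $[0,t/4]$, and $F\ge0$. Summation by parts therefore gives
$$f(O)-F(p)\le\langle h,o-x\rangle+\tfrac1t\big(F(p)-f(\emptyset)\big)+\tfrac t4F(p).$$
Since $1+1/t+t/4=1/(tm_t)$, the vector $g=tm_th$ has the required property. ∎

*Proof of Theorem 5.1.* Each case applies Lemma 3.1 with $\zeta=0$. When $t\le1$, inequality (6) gives $\phi_t(x)\le x$, so $\phi_t(x)$ stays in the matroid polytope.

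**Part 1.** Take $t=\beta$ and $Y=\phi_t(x)$. Lemma 5.2 and (6) give (3) with $\alpha=tm_t$.

To remove $\epsilon$ at $t=2$, guess an element $i\in O$ with $f(\{i\})\ge f(O)/n$ and force it into the solution. Such an element exists by subadditivity unless $O=\emptyset$, a case handled by the candidate $\emptyset$. In the contracted instance, the term $m_2f(\emptyset)$ raises $\alpha$ to $1/2+1/(4n)$. Take $\epsilon=1/(4n)$, and note that $\ell_i\ge2\ell_i$.

**Part 2.** For `RegularizedUSM`, apply Lemma 5.2 to $S\mapsto f(\mathcal N\setminus S)$ and return $Y=\mathbf 1-\phi_2(\mathbf 1-x)$. The tangent at $1/4$ gives $\phi_2(s)\le(1+8s)/9$, so $Y\ge8x/9$. To remove $\epsilon$, guess and delete an element $i\notin O$ with $f(\mathcal N\setminus\{i\})\ge f(O)/n$, and argue as in Part 1. The case $O=\mathcal N$ is handled by the candidate $\mathcal N$.

For `RegularizedCSM`, the choice $Y=\phi_1(x)$ gives $(4/9-\epsilon,5/9)$. The set $S^+$ gives $(0,1)$. The better of the two outputs attains the whole segment between these pairs.

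**Part 3.** Let $\rho=1/(t+m_t)\le1$ and $\beta=\rho t$. With probability $\rho$, return $\phi_t(x)$ and the estimate from Lemma 5.2. Otherwise return $x\wedge\mathbf 1_{\mathcal N^+}$ and $g=0$. By (6),
$$\mathbb EY_i\le\beta x_i\quad(i\in\mathcal N^-),\qquad \mathbb EY_i\ge(1-\rho m_t)x_i=\beta x_i\quad(i\in\mathcal N^+).$$
Thus (3) holds with $\alpha=\rho tm_t$. At $t=1$ we obtain $(4/13-\epsilon,9/13)$, and we interpolate with $S^+$ as before. ∎

## 6 Unconstrained $\ell$ Near $\beta=1$

We describe a set by how it differs from $\mathcal N^+$. For $A\subseteq\mathcal N^-$ and $B\subseteq\mathcal N^+$, let
$$h(A,B)=f\big(A\cup(\mathcal N^+\setminus B)\big),$$
and let $H(y,z)$ be the multilinear extension of $h$. Submodularity of $f$ is equivalent to the following property:

$(\ast)$ The marginal value of an element in either argument of $h$ is non-increasing in that argument and non-decreasing in the other.

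### 6.1 Approximation Algorithms

By $(\ast)$, enlarging the second argument can only increase the marginal value of $A$, and vice versa. We enlarge the two arguments alternately until the second contains everything, at which point $B$ has marginal value zero. Each switch between the arguments costs a first-order term. With suitably random step lengths, these terms integrate to values of $H$.

Put $\lambda=\ln(1/\delta)$. All asymptotic notation in this subsection is for $\delta\to0$, uniformly in the instance.

Fix $x\in[0,1]^{\mathcal N^-}$ and $x'\in[\delta,1]^{\mathcal N^+}$. Write $X\preceq X'$ if
$$X\le X'+\langle g,(\mathbf 1_A-x,\mathbf 1_B-x')\rangle\quad\text{for all }A,B,$$
where $g$ does not depend on $(A,B)$. This relation is preserved by sums and expectations.

**Lemma 6.3.** *Let $y,z$ be independent of $(A,B)$, and suppose that $x_i\le\theta$ whenever $y_i<1$. Then*
$$H(y\vee\mathbf 1_A,z)-H(y,z)\preceq\sum_ix_i(1-y_i)\,\partial_iH(y,z),\qquad H(y,z)-H(y\vee\mathbf 1_A,z)\preceq\theta H(y,z).$$
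*Each entry of the implicit vectors is a difference of two values of $H$. The same statements hold for the second argument.*

*Proof.* The function $K(S)=H(y\vee\mathbf 1_S,z)$ is non-negative and submodular. For the first claim, bound $K(A)-K(\emptyset)$ by the sum of the singleton marginals $(1-y_i)\partial_iH(y,z)$ over $i\in A$.

For the second claim, elements with $y_i=1$ do not affect $K$. Number the others $1,\dots,p$ so that $x_1\ge\dots\ge x_p$, and put $x_{p+1}=0$. Let $d_i=K([i])-K([i-1])$. Submodularity gives $K(A)-K(\emptyset)\ge\sum_{i\in A\cap[p]}d_i$. Finally,
$$\sum_ix_id_i=-x_1K(\emptyset)+\sum_i(x_i-x_{i+1})K([i])\ge-\theta K(\emptyset).\qquad∎$$

**Lemma 6.4.** *There is an explicit measure $\mu$ on pairs $(y,z)$, independent of $f$ and of total mass $O(\sqrt\lambda)$, such that*
$$(1-o(1))\,h(A,B)\preceq\int H\,d\mu,\qquad\int(y,z)\,d\mu\le(1+o(1))\frac{\lambda}{2\Omega}\,(x,x').$$
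*The implicit vector has an unbiased estimate that takes $O(n\lambda)$ queries and has entries $O(\lambda\Delta)$.*

*Proof.* **Step 1: Two increasing paths.** Let $M=\frac14\ln\lambda$, and assume $M\ge4$. Define $\theta(\tau)=\exp(-M\lfloor\tau/M\rfloor-2M)$, so that
$$e^{-\tau-2M}\le\theta(\tau)<e^{-\tau-M}.$$
Set
$$y_i(\tau)=\begin{cases}1-\exp(-e^\tau x_i),&x_i\le\theta(\tau),\\1,&x_i>\theta(\tau),\end{cases}$$
and define $z(\tau)$ in the same way from $x'$.

Both paths are non-decreasing, and they are smooth except for jumps at multiples of $M$. For $\tau<-M$ we have $\theta(\tau)\ge1$, so there are no jumps and all coordinates are at most $e^{-M}$. For $\tau\ge\lambda$ we have $z(\tau)=\mathbf 1$.

With $y=y(\sigma)$ and $z=z(\tau)$, define
$$\begin{aligned}G(\sigma,\tau)&=H(y,z),\\P(\sigma,\tau)&=H(y\vee\mathbf 1_A,z\vee\mathbf 1_B)-H(y,z\vee\mathbf 1_B),\\Q(\sigma,\tau)&=H(y\vee\mathbf 1_A,z\vee\mathbf 1_B)-H(y\vee\mathbf 1_A,z).\end{aligned}$$
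By $(\ast)$, $P$ is non-decreasing in $\tau$ and $Q$ is non-decreasing in $\sigma$. Also, $Q=0$ for $\tau\ge\lambda$.

We have $P-Q=[H(y\vee\mathbf 1_A,z)-G]+[G-H(y,z\vee\mathbf 1_B)]$. Lemma 6.3 therefore gives, with right derivatives,
$$P-Q\preceq e^{-\sigma}\partial_1G+e^{-\tau-M}G,\qquad Q-P\preceq e^{-\tau}\partial_2G+e^{-\sigma-M}G.\tag{7}$$

**Step 2: Alternation.** Let $a=-2M$ and $b=\lambda+M$. Draw $r\in[\Omega,\sqrt M]$ with density $re^{-r}/Z$. The normalizing constant satisfies
$$Z=(1+\Omega)e^{-\Omega}-o(1)=\Omega(1+\Omega)-o(1).$$
Draw $\tau_1$ uniformly from $[a,a+2r)$, and set $\tau_k=\tau_1+(k-1)r$. Let $K$ be the largest odd index with $\tau_K\le b$. Then $\tau_0<-M$, $\tau_K\ge\lambda$ and $K=O(\lambda)$. Independently, draw $\tau'$ so that $e^{\tau'}$ is uniform on $(0,e^a]$.

Applying (2) to each argument, and then Lemma 6.3, gives
$$(1-e^{-M})^2h(A,B)\preceq P(\tau_0,\tau')+G(\tau_0,\tau')+e^{-\tau'}\partial_2G(\tau_0,\tau').\tag{8}$$
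The mean of the last term over $\tau'$ is at most $e^{2M}G(\tau_0,a)$.

Next use the monotonicity bounds
$$P(\tau_0,\tau')\le P(\tau_0,\tau_1),\qquad Q(\tau_0,\tau_1)\le Q(\tau_2,\tau_1),\qquad P(\tau_2,\tau_1)\le P(\tau_2,\tau_3),\quad\dots$$
and finish with $Q(\tau_{K-1},\tau_K)=0$. Together they give
$$P(\tau_0,\tau')\le\sum_{\substack{1\le k\le K\\k\text{ odd}}}(P-Q)(\tau_k-r,\tau_k)+\sum_{\substack{1\le k\le K\\k\text{ even}}}(Q-P)(\tau_k,\tau_k-r).\tag{9}$$

**Step 3: Averaging.** Given $r$, the points $\tau_k$ in the odd sum have intensity $1/(2r)$ on $[a,b]$. By (7),
$$\mathbb E[\text{odd sum}]\preceq\frac1{2Z}\int_a^be^{-\tau}\int_\Omega^{\sqrt M}\Big[\partial_1G(\tau-r,\tau)+e^{-r-M}G(\tau-r,\tau)\Big]\,dr\,d\tau.$$

Put $\bar\tau=M\lfloor\tau/M\rfloor$ and $E=\{\tau:\tau-\bar\tau\le\sqrt M\}$. The interval $[\tau-\sqrt M,\tau-\Omega]$ contains at most one jump. Such a jump lies at $\bar\tau$ and occurs only if $\tau\in E$.

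Integrate $\partial_1G$ on each smooth piece. Since $G\ge0$, we may drop the terms from the left endpoints. The last display is then at most
$$\frac1{2Z}\int_a^be^{-\tau}\Big[G(\tau-\Omega,\tau)+\mathbf 1_E(\tau)\,G(\bar\tau-,\tau)+\int_\Omega^{\sqrt M}e^{-r-M}G(\tau-r,\tau)\,dr\Big]d\tau,\tag{10}$$
where $\bar\tau-$ denotes the left limit.

The points in the even sum have intensity $1/(2r)$ on $[a+r,b-r]$. For each $\tau$, this only lowers the upper limit of integration in $r$, possibly making the range empty. So (10), with the arguments of $G$ exchanged, bounds the even sum in the same sense.

Define $\mu$ so that $\int H\,d\mu$ is the sum of (10), its mirror image, and $\mathbb E[G(\tau_0,\tau')+e^{2M}G(\tau_0,a)]$. Then (8) and (9) give the first claim. The mass of $\mu$ is $O(e^{2M})=O(\sqrt\lambda)$. To estimate the implicit vector, sample $r,\tau_1,\tau'$ and estimate the $O(\lambda)$ vectors supplied by Lemma 6.3.

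**Step 4: Marginals.** For $\sigma\le\tau$,
$$y_i(\sigma)\le e^\sigma x_i+\mathbf 1\big[e^{-\tau}<e^{2M}x_i\big].$$
The indicator contributes $O(e^{2M}x_i)=o(\lambda)x_i$ to $\int y_i\,d\mu$. So do the two terms coming from (8), since $y(\tau_0)\le x$ and $z(\tau')\le z(a)\le x'$.

It remains to count the contribution of $e^\sigma x_i$. The second and third terms of (10) and of its mirror image give
$$O\big(|E\cap[a,b]|+e^{-M}\lambda\big)\,x_i=o(\lambda)\,x_i.$$
The two first terms give
$$\frac{(b-a)(e^{-\Omega}+1)}{2Z}\,x_i=(1+o(1))\frac\lambda{2\Omega}\,x_i.$$
The calculation for $z$ is the same. ∎

*Proof of Theorem 6.1.* Let $\beta=1-\delta$. Given $x\in[0,1]^{\mathcal N}$, apply Lemma 6.4 to its restriction to $\mathcal N^-$ and to $x'_i=1-\beta x_i$ for $i\in\mathcal N^+$.

Choose $\rho=(2\Omega-o(1))/\lambda$ so that $\rho\mu$ has mass at most one and marginals at most $\beta(x,x')$. Draw $(y,z)$ from $\rho\mu$, placing the remaining probability on $(\mathbf 0,\mathbf 0)$, and return $Y=(y,\mathbf 1-z)$. Then $\mathbb EY\le\beta x$ on $\mathcal N^-$ and $\mathbb EY\ge\beta x$ on $\mathcal N^+$. Hence $\mathbb EL(Y)\ge\beta L(x)$.

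Given $O$, let $A=O\cap\mathcal N^-$. Let $B$ contain $\mathcal N^+\setminus O$, and each element of $O\cap\mathcal N^+$ independently with probability $\delta$. By (2), $\mathbb Eh(A,B)\ge\beta f(O)$. On $\mathcal N^+$ we have
$$\mathbb E\mathbf 1_B-x'=-\beta(\mathbf 1_O-x).$$
Averaging Lemma 6.4 over $B$ therefore proves (3) with $\alpha=(2\Omega-o(1))/\lambda$ and $\zeta=0$. Lemma 3.1 with $\epsilon=\lambda^{-2}$ gives the first statement.

For the second statement, let
$$c(S)=\ell(\mathcal N^+)-\ell(S)=\sum_{i\in S\triangle\mathcal N^+}|\ell_i|.$$
We include $\mathcal N^+$ as a candidate, so we may assume $O\ne\mathcal N^+$. Guess the largest $|\ell_i|$ on $O\triangle\mathcal N^+$, and fix every element of larger absolute weight to agree with $\mathcal N^+$. The remaining positive weights sum to at most $n\,c(O)$.

Run the first algorithm on the remaining elements with $\delta=1/(n\ln n)$. Its output satisfies
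$$\mathbb E[f(T)-c(T)]\ge\frac{2\Omega-o(1)}{\ln n}f(O)-\Big(1+\frac1{\ln n}\Big)c(O).$$
The candidate $\mathcal N^+$ has $f-c\ge0$. So the better of the two attains the right side divided by $1+1/\ln n$. Adding $\ell(\mathcal N^+)$ to both sides completes the proof. ∎

### 6.2 Inapproximability

As in [NW78, FMV11], we hide a small random solution that queries are unlikely to detect. Our hidden solution collects one unit of value at each of about $\ln(1/\delta)$ scales. The visible part of the function never gains more than it pays in $\ell$.

**The Visible Function.** For $a,b>0$, let
$$G_0(a,b)=\begin{cases}a\,(1+\ln(b/a)),&a\le\Omega b,\\ b\,(1+\ln(a/b)),&b\le\Omega a,\\ \Omega\,(a+b),&\text{otherwise.}\end{cases}$$
Since $\ln(1/\Omega)=\Omega$, this symmetric function is continuously differentiable. In the three cases, $\partial_aG_0$ equals $\ln(b/a)$, $b/a$ and $\Omega$ respectively. Thus $\partial_aG_0$ is a positive, non-decreasing function of $b/a$, and it is at least $\ln(b/a)$. Concavity in each variable gives $G_0\le\Omega(a+b)$.

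Fix $\eta\in(0,1/4)$, and set
$$G(a,b)=G_0(a,b)+\eta\sqrt{ab}+3\eta(a+b),\qquad\gamma=\Omega+\tfrac72\eta.$$
Then $G\le\gamma(a+b)$, with equality when $a=b$.

**The Instance.** Let $|\mathcal N^-|=|\mathcal N^+|=Rm$, where $R$ is large in terms of $\eta$. In this subsection, put $\lambda=\ln(R/\ln^2R)$ and $\theta=\eta/\lambda$. Choose uniformly random sets $A^*\subseteq\mathcal N^-$ and $B^*\subseteq\mathcal N^+$, each of size $m$.

A constant $a_0=a_0(\eta)\ge1$ is fixed below. For $A\subseteq\mathcal N^-$, define
$$u=\frac{|A\cap A^*|}m,\qquad u_1=\min\{u,\theta\},\qquad u_2=u-u_1,\qquad a=\min\Big\{e^\lambda,\ a_0+\frac{|A\setminus A^*|}m+u_1\Big\}.$$
Define $v,v_1,v_2,b$ in the same way from $B$ and $B^*$.

Let $I$ be a smooth non-decreasing function that is zero on $(-\infty,0]$ and one on $[\eta,\infty)$. Write $p(\tau)=I(\tau-\ln a)$ and $q(\tau)=I(\tau-\ln b)$. We set
$$h(A,B)=\Theta:=G(a,b)-G(a_0,a_0)+\Phi,$$
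where
$$\begin{aligned}\Phi={}&u_2\int_0^\lambda p(\tau)\big[1-q(\tau)+\theta-(\theta-v_1)\,q(\tau-1)\big]\,d\tau\\&+v_2\int_0^\lambda q(\tau)\big[1-p(\tau)+\theta-(\theta-u_1)\,p(\tau-1)\big]\,d\tau\\&+u_2v_2\int_0^{\lambda-1}p(\tau)q(\tau)\,d\tau.\end{aligned}$$
The weights are $\ell_i=-\gamma/m$ on $\mathcal N^-$ and $\ell_i=\gamma/m$ on $\mathcal N^+$.

**Lemma 6.5.** *For a suitable $a_0(\eta)$, the function $h$ is non-negative and satisfies $(\ast)$.*

*Proof.* Non-negativity holds because $G$ is increasing and $\Phi\ge0$.

Regard $\Theta$ as a function of $a,b,u_1,u_2,v_1,v_2$, and write subscripts for partial derivatives. Differentiating $\Phi$ in $a$ or $b$ confines each integral to intervals of length $\eta$. Hence there is $C=C(\eta)\ge1$, independent of $\lambda$ and $a_0$, with
$$|\Phi_a|\le C/a,\qquad|\Phi_{aa}|\le C/a^2,\qquad|\Phi_{ab}|\le C/(ab).$$
Take $a_0=4C/\eta$. Since $\sqrt{ab}\ge a_0$, the terms that we added to $G_0$ dominate these derivatives:
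$$\Theta_a\ge\max\{0,\ln(b/a)\}+2\eta,\qquad\Theta_{aa}\le0,\qquad\Theta_{ab}\ge\partial_{ab}G_0\ge0.\tag{11}$$
Here second derivatives are taken away from the two rays where the formula for $G_0$ changes. First derivatives are continuous across those rays.

Treat the element counts as continuous. While $a<e^\lambda$, adding to $A$ changes $h$ at one of three rates:

- an *ordinary* addition, outside $A^*$, has rate $\Theta_a$;
- an *early* addition, inside $A^*$ with $u<\theta$, has rate $\Theta_a+\Theta_{u_1}$;
- a *late* addition, inside $A^*$ with $u\ge\theta$, has rate $\Theta_{u_2}$.

When $a=e^\lambda$, the function $p$ vanishes on $(-\infty,\lambda]$, and all three rates are zero. By symmetry, it suffices to show that the rate for each element is non-increasing in $A$ and non-decreasing in $B$. We use the formulas
$$\Theta_{u_1}=v_2\int_0^\lambda q(\tau)p(\tau-1)\,d\tau,$$
$$\Theta_{u_2}=\int_0^\lambda p(\tau)\Big[1-\big(1-v_2\mathbf 1[\tau<\lambda-1]\big)q(\tau)+\theta-(\theta-v_1)q(\tau-1)\Big]d\tau.\tag{12}$$

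**Growth of $A$.** Both expressions are non-increasing in $a$ and independent of $u_1,u_2$. Together with $\Theta_{aa}\le0$, this shows that each of the three rates is non-increasing. When $a$ reaches $e^\lambda$, the rates fall from non-negative values to zero.

It remains to check the passage from early to late additions. Shifting $\tau$ by one shows that $\Theta_{u_1}\ge v_2\int_0^{\lambda-1}pq$. Also, $p(1-q)$ vanishes unless $\ln a<\tau<\ln b+\eta$. By (11),
$$\Theta_{u_2}\le\max\{0,\ln(b/a)\}+\eta+\theta\lambda+v_2\int_0^{\lambda-1}pq\ \le\ \Theta_a+\Theta_{u_1}.$$

**Growth of $B$.** The rates are continuous in the counts of $B$, and they are constant once $b=e^\lambda$. We therefore check the mixed derivative for each pair of addition types, one in $A$ and one in $B$.

- *At least one addition is late.* The integrand in (12) is non-decreasing in $b$, $v_1$ and $v_2$. This fact and its mirror image cover all such pairs.
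- *Both are ordinary.* The mixed derivative is $\Theta_{ab}\ge0$.
- *Both are early.* Then $u_2=v_2=0$, so the mixed derivative is again $\Theta_{ab}$.
- *One is ordinary and one is early.* By symmetry, we may take the mixed derivative to be $\Theta_{ab}+\Theta_{av_1}$, where
$$\Theta_{av_1}=-\frac{u_2}a\int_0^\lambda I'(\tau-\ln a)\,q(\tau-1)\,d\tau\ge-\frac1a.$$
This term vanishes unless $\ln(a/b)>1-\eta$. Since $1-\eta>\Omega$, that condition implies $b<\Omega a$. There $\partial_{ab}G_0=1/a$, so the sum is non-negative by (11). ∎

*Proof of Theorem 6.2.* Call $A$ *typical* if $u\le\theta$ or $|A|\ge(e^\lambda+1)m$. In either case, $u_2p$ vanishes on $[0,\lambda]$ and $a=\min\{e^\lambda,a_0+|A|/m\}$. Define typical sets $B$ in the same way.

If $A$ and $B$ are both typical, then $\Phi=0$. So $h$ agrees with a function $h_0$ that depends only on $|A|$ and $|B|$. The bound on $G$ gives $h_0\le\gamma(|A|+|B|)/m$, while the linear term equals $\gamma R-\gamma(|A|+|B|)/m$. Every typical pair therefore has
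$$f+\ell\le\gamma R.$$
For arbitrary pairs, $f+\ell=O(R)$.

Fix a set $A$ with $|A|<(e^\lambda+1)m$. Then $\mathbb Eu\le(e^\lambda+1)/R\le\theta/2$. By the Chernoff bound for sampling without replacement, $A$ is atypical with probability at most $e^{-\theta m/6}$. The same holds for $B$.

Consider an algorithm making at most $N$ queries. Run it on $h_0$, and take a union bound over its queries and its output. Its expected value on the hidden instance is at most
$$\gamma R+O\big(R(N+1)e^{-\theta m/6}\big).$$

The set $O$ corresponding to $(A^*,B^*)$ has $a=b=a_0+\theta$. The last term of $\Phi$ gives $f(O)\ge\lambda-O_\eta(1)$, and $\ell(O)=\gamma(R-2)$. An $(\alpha,\beta)$-approximation with $\beta\le1$ must therefore satisfy
$$\alpha\big(\lambda-O_\eta(1)\big)\le2\gamma+(1-\beta)\gamma R+O\big(R(N+1)e^{-\theta m/6}\big).\tag{13}$$

For $\beta=1-\delta$, take $R=\lfloor\eta/\delta\rfloor$ and let $m\to\infty$. If $N$ is subexponential, the error term vanishes. Then (13) gives
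$$\alpha\le\frac{(2+\eta)\gamma+o(1)}{\ln(1/\delta)}\qquad(\delta\to0).$$

For $\beta=1$, take $m=\lceil\ln^3R\rceil$ and let $R\to\infty$. Then $\lambda\sim\ln n$ and $\theta m\ge\eta\ln^2R$, so the error term vanishes for polynomial $N$. This gives $\alpha\le(2\gamma+o(1))/\ln n$.

In both cases, choose $\eta$ so small that $(2+\eta)\gamma<2\Omega+\epsilon$. ∎

## 7 Open Problems

### 7.1 Approximability

The algorithm of Theorem 4.1 is efficient except for finding and sampling the distribution of Lemma 4.2, which requires no queries to $f$. We have not shown that this step takes polynomial time. Can the discretization of [CGLSZ26] be extended to linear terms?

### 7.2 Inapproximability

We do not know a closed form for $\Gamma$ on the whole range. By Corollary 4.3, such a formula would include one for $\chi$. Two special values for `RegularizedUSM` may be more accessible.

- For non-positive $\ell$, the least $\beta$ permitting $\alpha=1/2$ lies in $[2\ln2,\,2]$.
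- For non-negative $\ell$, the greatest such $\beta$ lies in $[8/9,\,2\sqrt2/3]$.

In each interval, the hardness endpoint is from [Qi22] and the other endpoint is from Theorem 5.1.
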